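\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\title{A short proof of scattering and stability\\ for ODE-type blow-up surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kadar and Li proved two theorems on ODE-type blow-up for the focusing power wave equation, for every power and dimension. A spacelike blow-up surface and one further function determine a unique singular solution, and these two data are stable under perturbations of the homogeneous blow-up. We give short proofs of both theorems, with smaller losses of derivatives. The singular solution comes from a contraction argument that uses only the energy inequality for the free wave operator. Stability comes from one energy estimate for a symmetric hyperbolic system whose singular term has a favourable sign.
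\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $n\geq1$ and $p>1$. We study singular solutions of
\begin{equation}\label{eq:main}
\partial_t^2\phi-\Delta\phi=|\phi|^{p-1}\phi,\qquad (t,x)\in\R^{1+n},
\end{equation}
that are modelled on the homogeneous solution $c_pt^{-\alpha}$. The relevant constants are
\[
\alpha=\frac2{p-1},\qquad \kappa=\alpha+1,\qquad \beta=\alpha+2,\qquad c_p^{p-1}=\alpha\kappa,\qquad \gamma=p\alpha\kappa=\beta(\beta-1).
\]
Given a spacelike hypersurface $\{t=f(x)\}$, put $r=t-f(x)$. A solution has \emph{scattering data} $(f,\psi)$ if
\begin{equation}\label{eq:expansion}
r^\alpha\phi=w_0+\sum_{1\leq j<2\kappa}w_jr^j+(w_{\log}\log r+\psi)\,r^{2\kappa}+z,
\qquad w_0=c_p(1-|\nabla f|^2)^{\frac1{p-1}},
\end{equation}
with $z=o(r^{2\kappa})$ as $r\to0$. Here the coefficients are functions of $x$, and $w_{\log}=0$ unless $2\kappa$ is an integer. Thus $\psi$ is the coefficient of $r^\beta$ in $\phi$.

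Our purpose is to simplify the proofs of the two main results of Kadar and Li \cite{KL}.

\begin{theorem}[Rough version of Theorem \ref{thm:scat}]\label{thm:rough1}
Let $f,\psi$ be sufficiently regular, with $|\nabla f|<1/10$. Locally, to the future of $\{t=f(x)\}$, exactly one solution of \eqref{eq:main} has scattering data $(f,\psi)$.
\end{theorem}

\begin{theorem}[Rough version of Theorem \ref{thm:stab}]\label{thm:rough2}
A solution whose Cauchy data at $t=1$ are sufficiently regular and close to those of $c_pt^{-\alpha}$ blows up on a spacelike hypersurface near $\{t=0\}$. It has regular scattering data $(f,\psi)$, which are Lipschitz functions of the Cauchy data.
\end{theorem}

\subsection{Background on blow-up surfaces}

The study of the regularity of blow-up surfaces goes back to Caffarelli and Friedman \cite{CF}. Merle and Zaag \cite{MZ} proved stability and $C^1$ regularity near points of ODE-type blow-up for subconformal powers. Ostermann \cite{Ost} proved stability inside a single light cone for all $p$ and $n$.

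Solutions with a prescribed analytic blow-up surface were constructed by Kichenassamy and Littman \cite{KiLi}. Finite regularity was treated in \cite{Ki07}, by Killip and Vi\c{s}an \cite{KV} for $n=1$, and by Cazenave, Martel and Zhao \cite{CMZ} in the energy class. These works, like \cite{KL} and the present paper, start from a Frobenius-type ansatz. Killip and Vi\c{s}an correct it by a contraction argument, based on the fundamental solution of a singular wave operator. For the exponential nonlinearity, Kichenassamy \cite{Ki96} obtained stability by inverting the map from scattering data to Cauchy data with the Nash--Moser theorem. For general $p$ and $n$, the only earlier proofs of Theorems \ref{thm:rough1} and \ref{thm:rough2} that we know are those of \cite{KL}.

\subsection{Related Fuchsian problems}

Oliynyk \cite{Oli}, and Beyer, Oliynyk and Olvera-Santamar\'ia \cite{BOO}, solve symmetric hyperbolic systems up to a singular time by exploiting the sign of the singular term. Beyer and Oliynyk \cite{BO} apply this to big bang singularities, using a scalar field to define the time coordinate. Our stability estimate is an instance of their mechanism. In our case it is short enough to prove directly.

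\subsection{Ideas of the proof}

\paragraph{Existence and uniqueness:}
The linearisation of the ODE $\phi''=\phi^p$ at $c_pr^{-\alpha}$ is $\chi''=\gamma r^{-2}\chi$. If we insert $\chi=r^{\beta'}$ on the right and integrate twice, we get back $r^{\beta'}$ times
\begin{equation}\label{eq:ratio}
\frac{\gamma}{\beta'(\beta'-1)}=\frac{\beta(\beta-1)}{\beta'(\beta'-1)}<1\qquad\text{for }\beta'>\beta.
\end{equation}
The ordinary energy inequality bounds the inverse of the free wave operator by the same double integral, with a constant that tends to $1$ as $r\to0$. So the singular potential can be treated as a perturbation for every $\beta'>\beta$, a threshold anticipated in a remark in \cite[Section 3.3]{KL}. The terms displayed in \eqref{eq:expansion} are therefore already an adequate ansatz. No higher corrections or compactness argument are needed.

\paragraph{Stability:}
From \cite{KL} we take the idea of using a power $\tau$ of the solution as the time coordinate. We also take, up to normalisation, their unknowns: the slope $v$ of the level sets of $\tau$, and a function $\omega$ measuring the Minkowski length of $d\tau$. For the ODE, $v=0$ and $\partial_\tau\omega=2\kappa\omega/\tau$.

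In \cite{KL} the first order equations for $(\omega,v)$ are treated as transport equations that lose a derivative. That loss is recovered from a second system, of quasilinear wave equations, whose energy norms may grow like $\tau^{-200\kappa}$. The two systems are coupled through interpolation. Our main observation is that the first order system is itself symmetric hyperbolic, and that its singular term has a good sign at every order of differentiation. All norms then stay bounded down to $\tau=0$, and neither the second system nor the interpolation is needed. We normalise $\tau$ so that the initial hypersurface is a level set, which also removes a preliminary Cauchy stability argument.

\paragraph{Lipschitz dependence:}
We use the familiar device of treating a parameter as an extra spatial variable. The bounds for a single solution then control derivatives in the parameter, so no difference estimates are required.

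\subsection{Precise statements}

All Sobolev indices are integers, as in \cite{KL}. Set
\[
J=\lfloor2\kappa\rfloor,\qquad q=\frac{2\kappa+J+1}2,\qquad \beta'=q-\alpha,\qquad
k_0=\Big\lfloor\frac{n+7}2\Big\rfloor,\qquad s_*=k_0+3J+3 .
\]
Then $2\leq J\leq2\kappa<q<J+1$, $\beta'>\beta>2$ and $k_0>\frac{n+1}2+2$. In the coordinates $(r,x)$, let $\vt=r\partial_r$, and let $\norm{\cdot}_k$ be the $H^k$ norm on a slice of constant $r$. We write
\[
z\in X^k_e\qquad\text{if}\qquad \norm{\vt^iz(r)}_{k-i}\leq Cr^e\quad\text{for }0\leq i\leq k .
\]

\begin{theorem}\label{thm:scat}
Let $s\geq s_*$, $f\in H^s(\BB_3)$ and $\psi\in H^{s-J-1}(\BB_3)$, with $f(0)=0$ and $|\nabla f|<1/10$. There is $r_1\in(0,1)$, depending only on $n$, $p$ and bounds for $\norm f_{s_*}$ and $\norm\psi_{s_*-J-1}$, such that the following holds in $\M=\{0<r<r_1,\ |x|<2(1-t)\}$.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:main} has a solution $\phi$ of the form \eqref{eq:expansion} with
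\[
w_j\in H^{s-1-j},\qquad w_{\log}\in H^{s-1-J},\qquad z\in X_q^{s-J-3}.
\]
In particular, $\phi\in C^N(\M)$ for all integers $0\leq N<s-J-3-\frac n2$.
\item[(b)] Let $\tilde\phi\in C^2(\M)$ be a solution with $\norm{r^\alpha\tilde\phi-w_0}_{s_*-J-1}=O(r)$ as $r\to0$. Suppose it has an expansion \eqref{eq:expansion} with the same $f$ and $\psi$, arbitrary coefficients $w_j$ $(j\geq1)$ and $w_{\log}$, and a remainder that is $o(r^{2\kappa})$ for each $x$. Then $\tilde\phi=\phi$.
\end{enumerate}
\end{theorem}

For Cauchy data $(\phi,\partial_t\phi)|_{t=1}=(\phi_0,\phi_1)$, we measure the perturbation $g=(\phi_0-c_p,\ \phi_1+\alpha c_p)$ in the spaces $\cH^k=H^{k+2}\times H^{k+1}$.

\begin{theorem}\label{thm:stab}
There is $\epsilon=\epsilon(n,p)>0$ with the following property. Let $s\geq s_*$, $\norm g_{\cH^{k_0}(\BB_6)}\leq\epsilon$ and $\norm g_{\cH^s(\BB_6)}\leq M<\infty$. Then there are $f\in H^{s+1}(\BB_6)$, with $|f|,|\nabla f|<1/10$, and $\psi\in H^{s-3J-3}(\BB_6)$ such that the Cauchy problem has a unique $C^2$ solution in $\{f(x)<t\leq1,\ |x|<3(1+t)\}$, and for $r\leq1/2$ this solution has the form \eqref{eq:expansion} with
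\[
w_j\in H^{s-j},\qquad w_{\log}\in H^{s-J},\qquad z\in X_q^{s-3J-3}.
\]
For two such perturbations,
\begin{equation}\label{eq:lip}
\norm{f^{(1)}-f^{(2)}}_{s-2}+\norm{\psi^{(1)}-\psi^{(2)}}_{s-3J-5}\leq C(n,p,s,M)\,\norm{g^{(1)}-g^{(2)}}_{\cH^s(\BB_6)}.
\end{equation}
\end{theorem}

\begin{remark}[Regularity]
The scattering theorem of \cite{KL} requires $s\geq30\kappa+\frac{n+1}2+5$ and bounds the remainder $r^{-\alpha}z$ in $r^{\beta'}L^\infty H^{s-12\kappa}$. The stability theorem there requires $s\geq202\kappa+\frac n2+2$ and gives $(f,\psi)\in H^{s-200\kappa}\times H^{s-202\kappa}$, with two further derivatives lost in the Lipschitz bound. Since $J\leq2\kappa$ and $\kappa>1$, our thresholds and losses are smaller. The uniqueness class in (b) contains that of \cite{KL}.
\end{remark}

\begin{remark}[Conventions]
We stop the sum in \eqref{eq:expansion} at $j<2\kappa$, so that $\psi$ is unambiguous when $2\kappa$ is an integer. The regularity $w_j\in H^{s-j}$ displayed in the scattering theorem of \cite{KL} corresponds to $f\in H^{s+1}$, as assumed in Section 3 there, because $w_1$ contains second derivatives of $f$. Under that assumption Theorem \ref{thm:scat} gives the same regularity. The dependence of the constant in \eqref{eq:lip} on the top order norms is left implicit in \cite{KL}.
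\end{remark}

\subsection{Overview}

Section \ref{sec:setup} lists the standard tools we use and rewrites \eqref{eq:main} in the two coordinate systems. Theorem \ref{thm:scat} is proved in Section \ref{sec:scat}, and Theorem \ref{thm:stab} in Section \ref{sec:stab}.

\section{Geometric and analytic setup}\label{sec:setup}

The spatial domain $D$ is either a ball in $\R^n$ or the torus $\T^d=(\R/8\pi\mathbb Z)^d$ with $d\in\{n,n+1\}$. The operators $\nabla$, $\dv$, $\Delta$ and all summed indices refer to the first $n$ variables only. Sobolev norms and the derivatives $\partial$, $\partial^\mu$ refer to all spatial variables. Thus, when $d=n+1$, the last variable is a parameter. This case is needed only for \eqref{eq:lip}.

We use the following textbook facts; see \cite{Kato}, \cite[Chapter 2]{Majda} and \cite[Chapters 13 and 16]{Taylor}.

\paragraph{Calculus:}
For $k\geq1$, $|\mu|\leq k$ and smooth $G$ with $G(0)=0$, the Moser inequalities read
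\begin{equation}\label{eq:moser}
\begin{gathered}
\norm{uv}_k\lesssim\norm u_{L^\infty}\norm v_k+\norm u_k\norm v_{L^\infty},\qquad \norm{G(u)}_k\leq C(\norm u_{L^\infty})\norm u_k,\\
\norm{[\partial^\mu,u]v}_0\lesssim\norm{\partial u}_{L^\infty}\norm v_{k-1}+\norm{\partial u}_{k-1}\norm v_{L^\infty}.
\end{gathered}
\end{equation}
If $k>\frac12\dim D$ and $i+i'\leq j\leq k$, then $H^{k-i}\cdot H^{j-i'}\subset H^{j-i-i'}$. By the Leibniz and chain rules,
\begin{equation}\label{eq:algebra}
X^k_e\cdot X^j_{e'}\subset X^j_{e+e'}\quad(0\leq j\leq k),\qquad G(X^k_0)\subset X^k_0 .
\end{equation}
Here the bound for $\vt^i$ of a product or composition uses at most $i$ derivatives $\vt$ of each factor.

\paragraph{Local theory:}
Let $k>\frac d2+1$ and $Y\in H^k(\T^d)$. Consider a system
\[
\partial_\tau U+\mathbf A^i(U,Y)\partial_iU=G(\tau,U,Y)
\]
with coefficients smooth on an open set of states. Suppose there is a smooth symmetric matrix $S(U,Y)>0$ such that every $S\mathbf A^i$ is symmetric. Then $H^k$ data launch a local solution in $C^0H^k\cap C^1H^{k-1}$, which is unique among $C^1$ solutions. It continues as long as it is bounded in $H^k$ and stays in a compact set of states. (To reduce to the usual statement, adjoin the equation $\partial_\tau Y=0$.) Linear systems with a forcing term in $C^0H^k$ are solvable on the whole time interval. Wave equations are covered by taking first derivatives as unknowns. As usual, top order energy inequalities are justified by mollification.

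\subsection{Setup for the scattering construction}

Suppose $|\nabla f|\leq3/4$ and put $m=1-|\nabla f|^2$. In the coordinates $(r,x)$, equation \eqref{eq:main} for $\phi>0$ becomes $L\phi=m^{-1}\phi^p$, where
\[
L=\partial_r^2+A\partial_r-B,\qquad A=m^{-1}(2\nabla f\cdot\nabla+\Delta f),\qquad B=m^{-1}\Delta .
\]
The usual energy identity for the multiplier $\partial_t=\partial_r$ takes the form
\begin{equation}\label{eq:identity}
\tfrac12\partial_r\big(m\chi_r^2+|\nabla\chi|^2\big)+\dv\big(\chi_r^2\nabla f-\chi_r\nabla\chi\big)=m\chi_rL\chi .
\end{equation}
In terms of $w=r^\alpha\phi$, the equation is
\[
\cP(w):=r^{\alpha+2}(L\phi-m^{-1}\phi^p)=(\vt-\kappa)(\vt-\alpha)w+rA(\vt-\alpha)w-r^2Bw-m^{-1}w^p=0 .
\]
Note that $m^{-1}w_0^{p-1}=\alpha\kappa$, and that
\[
I(\vt):=(\vt-\kappa)(\vt-\alpha)-\gamma=(\vt+1)(\vt-2\kappa).
\]
For $w,\tilde w\geq w_0/2$, Taylor's formula gives
\begin{equation}\label{eq:Q}
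m^{-1}(w^p-\tilde w^p)=(\gamma+Q)(w-\tilde w),\qquad Q=(w-w_0)Q_1+(\tilde w-w_0)Q_2,
\end{equation}
where $Q_1,Q_2$ are smooth functions of $(w_0,w,\tilde w)$. Hence, with $z=w-\tilde w$,
\begin{equation}\label{eq:diff}
\cP(w)-\cP(\tilde w)=I(\vt)z+rA(\vt-\alpha)z-r^2Bz-Qz .
\end{equation}

\subsection{Setup for the stability problem}

Let $(\phi_0,\phi_1)$ be Cauchy data on $\T^d$ close to $(c_p,-\alpha c_p)$. We look for a solution of the form
\[
\phi=\phi_0(x)\,\tau^{-\alpha},
\]
so that $\tau=1$ on $\{t=1\}$. Put $\Lambda=(\phi_0/c_p)^{p-1}$ and $\Omega^2=(\partial_t\tau)^2-|\nabla\tau|^2$. Then \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:tau}
\partial_t^2\tau-\Delta\tau=\frac\kappa\tau(\Omega^2-\Lambda)+\frac{2\nabla\phi_0\cdot\nabla\tau}{\phi_0}-\frac{\tau\Delta\phi_0}{\alpha\phi_0}.
\end{equation}
Now use $(\tau,x)$ as coordinates and write $t=T(\tau,x)$. Let $a=\partial_\tau T$, $v=\nabla T$ and $\omega=\frac12(\Omega^2-\Lambda)$. The old derivatives $\partial_t$ and $\nabla$ become $a^{-1}\partial_\tau$ and $\nabla-a^{-1}v\,\partial_\tau$. In particular,
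\begin{equation}\label{eq:a}
\Omega^2=\Lambda+2\omega,\qquad a=\Big(\frac{1-|v|^2}{\Lambda+2\omega}\Big)^{1/2}.
\end{equation}
The left side of \eqref{eq:tau} becomes
\[
\tfrac1a\,\partial_\tau\tfrac1a-\tfrac va\cdot\partial_\tau\tfrac va+\dv\tfrac va=\partial_\tau\omega+\dv\tfrac va .
\]
We take $U=(\omega,v)$ as the unknown, define $a$ and $\Omega$ by \eqref{eq:a}, and impose
\begin{subequations}\label{eq:system}
\begin{align}
\partial_\tau\omega+\dv\frac va&=\frac{2\kappa}\tau\,\omega-\frac{2\nabla\phi_0\cdot v}{a\phi_0}-\frac{\tau\Delta\phi_0}{\alpha\phi_0},\label{eq:omega}\\
\partial_\tau v_i-\partial_ia&=\xi^j(\partial_iv_j-\partial_jv_i),\qquad\text{where }\xi=\frac{v}{a\Omega^2}=\frac{av}{1-|v|^2},\label{eq:v}\\
(\omega,v)|_{\tau=1}&=\Big(\frac{\phi_1^2}{2\alpha^2\phi_0^2}-\frac\Lambda2,\ 0\Big).
\end{align}
\end{subequations}
The right side of \eqref{eq:v} vanishes when $v$ is a gradient. It is included to make the system symmetrisable. Indeed, \eqref{eq:a} gives
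\[
-\partial_ia=\xi^j\partial_iv_j+a\Omega^{-2}\partial_i(\omega+\tfrac12\Lambda).
\]
With $h^{ij}=\delta^{ij}+v_iv_j/(1-|v|^2)$, the two equations therefore read
\begin{equation}\label{eq:sym}
\begin{aligned}
(\partial_\tau+\xi\cdot\nabla)\omega+a^{-1}h^{ij}\partial_iv_j&=\frac{2\kappa}\tau\,\omega+G_0,\\
(\partial_\tau+\xi\cdot\nabla)v_i+a\Omega^{-2}\partial_i\omega&=G_i .
\end{aligned}
\end{equation}
Here $G$ is a smooth function of $\tau\in[0,1]$, $U$ and $Y=(\phi_0-c_p,\nabla\phi_0,\Delta\phi_0)$, and it vanishes when $Y=0$. The matrix
\begin{equation}\label{eq:S}
S=\begin{pmatrix}S_0&0\\0&h\end{pmatrix},\qquad S_0=\frac{a^2}{\Omega^2}=\frac{1-|v|^2}{(\Lambda+2\omega)^2},
\end{equation}
is a symmetriser: after multiplication by $S$, both off-diagonal coefficients equal $a\Omega^{-2}h^{ij}$.

\begin{lemma}\label{lem:reconstruct}
Let $U\in C^0H^{k_0}\cap C^1H^{k_0-1}$ solve \eqref{eq:system} on $(0,1]\times\T^d$, with $Y\in H^{k_0}$, $|v|\leq\frac12$ and $\frac12\leq a\leq2$. Define
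\[
T(\tau,x)=1-\int_\tau^1a(\sigma,x)\,d\sigma,\qquad f=T(0,\cdot),
\]
and let $\tau(\cdot,x)$ be the inverse of $T(\cdot,x)$. Then $v=\nabla T$, and $\phi=\phi_0\tau^{-\alpha}$ is a $C^2$ solution of \eqref{eq:main} in $\{f(x)<t\leq1\}$ with Cauchy data $(\phi_0,\phi_1)$.
\end{lemma}

\begin{proof}
Let $c_{ij}=\partial_iv_j-\partial_jv_i$. The curl of \eqref{eq:v} is
\[
(\partial_\tau+\xi\cdot\nabla)c_{ij}=c_{li}\partial_j\xi^l-c_{lj}\partial_i\xi^l .
\]
Since $c_{ij}=0$ at $\tau=1$, it vanishes everywhere. So $\partial_\tau v=\nabla a$, and $v=\nabla T$. The function $T$ is $C^2$ by Sobolev embedding, and the computation above turns \eqref{eq:omega} back into \eqref{eq:tau}. At $t=1$ we have $\tau=1$ and $\partial_t\tau=1/a=-\phi_1/(\alpha\phi_0)$, which gives the Cauchy data.
\end{proof}

\subsection{Passing between the two coordinate systems}

Let $\hat X^k_0$ denote the space $X^k_0$ with $(\tau,x)\in(0,1]\times\T^d$ in place of $(r,x)$. The two time functions are related by
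\begin{equation}\label{eq:abar}
r=T-f=\tau\bar a,\qquad \bar a(\tau,x)=\int_0^1a(\theta\tau,x)\,d\theta .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $k\geq k_0$ and $a\in\hat X^k_0$, with $\frac12\leq a\leq2$. Then $\bar a\in\hat X^k_0$. Moreover, every $w\in\hat X^k_0$ belongs to $X_0^{k-1}$ as a function of $(r,x)\in(0,\frac12]\times\T^d$, with a bound depending only on the norms of $a$ and $w$.
\end{lemma}

\begin{proof}
The first claim holds because $\tau\partial_\tau$ commutes with dilations. In the coordinates $(\tau,x)$, the vector fields that define $X_0^{k-1}$ are
\[
r\partial_r=\frac{\bar a}a\,\tau\partial_\tau,\qquad \partial_i\big|_r=\partial_i-\frac{\partial_i\bar a}a\,\tau\partial_\tau\quad(1\leq i\leq d).
\]
Their coefficients lie in $\hat X_0^{k-1}$. By \eqref{eq:algebra}, applying at most $k-1$ of them to $w$ produces a function $u\in\hat X^1_0$. On a level set of $r$ we have $r/2\leq\tau\leq2r$, so the one-dimensional Sobolev inequality gives
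\[
|u(\tau(r,x),x)|^2\lesssim\int_{r/2}^{2r}\big(|u|^2+|\tau\partial_\tau u|^2\big)(\tau,x)\,\frac{d\tau}\tau .
\]
Integrating in $x$ bounds $u$ in $L^2$ on that level set, uniformly in $r$.
\end{proof}

\section{The scattering construction: Proof of Theorem \ref{thm:scat}}\label{sec:scat}

We first construct the terms displayed in \eqref{eq:expansion}. We then show that any regular solution with the correct leading term has such an expansion, a fact used both for uniqueness and for stability. Finally, we correct the ansatz to an exact solution.

\subsection{The ansatz}

\begin{lemma}\label{lem:ansatz}
Let $k\geq k_0$, $f\in H^{k+J+1}(D)$ with $|\nabla f|\leq3/4$, and $\psi\in H^k(D)$. There are $w_j\in H^{k+J-j}$ and $w_{\log}\in H^k$, given by local expressions in $f$ alone, such that
\[
W_\psi:=\sum_{0\leq j<2\kappa}w_jr^j+(w_{\log}\log r+\psi)r^{2\kappa}
\]
has the following properties on an interval $(0,r_0]$.
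\begin{enumerate}
\item[(a)] $W_\psi\geq w_0/2$, $W_\psi-w_0\in X^k_1$ and $\cP(W_\psi)\in X^{k-2}_q$. These bounds and $r_0$ are controlled by the norms of $f$ and $\psi$.
\item[(b)] If $w=W_\psi+z\geq w_0/2$ solves $\cP(w)=0$ and $\norm z_k+\norm{\vt z}_{k-1}\lesssim r^q$, then $z\in X^k_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V=\sum_{0\leq j<2\kappa}w_jr^j$. The constant term in the Taylor expansion of $\cP(V)$ in $r$ vanishes by the choice of $w_0$. For $1\leq j\leq J$, the coefficient of $r^j$ is $I(j)w_j+R_j$, where
\[
R_j=(j-\kappa)Aw_{j-1}-Bw_{j-2}+N_j(w_0,\dots,w_{j-1}).
\]
Here $N_j$ is a smooth function, $w_{-1}=0$, and the term $I(j)w_j$ is absent if $j=2\kappa$. For $j<2\kappa$ we set $w_j=-R_j/I(j)$. By induction, $R_j\in H^{k+J-j}$. We set $w_{\log}=-R_J/(2\kappa+1)$ if $J=2\kappa$, and $w_{\log}=0$ otherwise.

For small $r_0$, we have $V,W_\psi\geq w_0/2$, and $\cP(V)$ is a smooth map $[0,r_0]\to H^{k-2}$. Taylor's theorem gives
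\[
\cP(V)+(2\kappa+1)w_{\log}r^{2\kappa}\in X^{k-2}_{J+1}.
\]
Now apply \eqref{eq:diff} to $W_\psi$ and $V$. Their difference lies in $X^k_{q-1}$, and $I(\vt)$ maps it to $(2\kappa+1)w_{\log}r^{2\kappa}$. The other terms on the right of \eqref{eq:diff} lie in $X_q^{k-2}$, since $Q\in X^k_1$. This proves (a).

(b) Apply \eqref{eq:diff} to $w$ and $W_\psi$, and solve for $\vt^2z$:
\[
\vt^2z=(2\kappa-1)\vt z+2\kappa z-rA(\vt-\alpha)z+r^2Bz+Qz-\cP(W_\psi).
\]
Applying $\vt^i$ and using \eqref{eq:algebra}, we get $\norm{\vt^{i+2}z}_{k-i-2}\lesssim r^q$ by induction on $i$.
\end{proof}

\subsection{Expansion of a given solution}

\begin{prop}\label{prop:expand}
Let $k\geq k_0$, $\ell=k+2J+2$, $\norm f_{k+3J+3}\leq M$ and $|\nabla f|\leq3/4$. Let $w\in C^2((0,r_0]\times D)$ be a positive solution of $\cP(w)=0$ with
\[
\norm{w(r)}_\ell\leq M,\qquad |w-w_0|\leq Mr .
\]
Then there is $\psi\in H^k(D)$ such that $w-W_\psi\in X^k_q$ on a possibly shorter interval. This interval and the norms of $\psi$ and $w-W_\psi$ are controlled by $M,r_0,k,p$ and $D$.
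\end{prop}

\begin{proof}
Let $W_0$ be the ansatz with $\psi=0$, from Lemma \ref{lem:ansatz} at regularity $\ell$. Shrink $r_0$ so that $w,W_0\geq w_0/2$, and put $z=w-W_0$. Since $rA(\vt-\alpha)z=(\vt-\kappa)(rAz)$, identity \eqref{eq:diff} splits into two first order equations, the first of which defines $\zeta$:
\begin{equation}\label{eq:split}
\partial_r(rz)=\zeta-rAz,\qquad (\vt-2\kappa)\zeta=F:=-\kappa rAz+r^2Bz+Qz-\cP(W_0).
\end{equation}

\emph{Step 1 (Gaining a power of $r$):}
Suppose $\norm z_j\lesssim r^e$, where $k+2\leq j\leq\ell$ and either $e=0$ or $e\geq1$. Let $0<e'\leq\min(e+1,q)$ with $e'\neq2\kappa$. We claim that there is $\psi$ with $\norm\psi_{j-2}\lesssim1$ and
\begin{equation}\label{eq:gain}
\norm{z-\psi r^{2\kappa}}_{j-2}+\norm{\vt(z-\psi r^{2\kappa})}_{j-2}\lesssim r^{e'}.
\end{equation}
First, $\norm{Qz}_j\lesssim r^{e+1}$. If $e\geq1$, this holds because $\norm Q_j\lesssim r$ by \eqref{eq:Q}. If $e=0$, it follows from \eqref{eq:moser}, because $\norm Q_j\lesssim1$ and $|Q|+|z|\lesssim r$. So $F$ and $rAz$ are $O(r^{e'})$ in $H^{j-2}$. The same is true of
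\[
\zeta_1(r)=r^{2\kappa}\int_{r_*}^r\rho^{-2\kappa-1}F(\rho)\,d\rho,\qquad
r_*=\begin{cases}r_0&\text{if }e'<2\kappa,\\0&\text{if }e'>2\kappa.\end{cases}
\]
By the second equation in \eqref{eq:split}, $\zeta=\zeta_1+(2\kappa+1)\psi r^{2\kappa}$ for some function $\psi(x)$. Since $rz\to0$ as $r\to0$, the first equation gives
\[
z-\psi r^{2\kappa}=\frac1r\int_0^r(\zeta_1-\rho Az)\,d\rho .
\]
This proves \eqref{eq:gain}. Evaluating at $r=r_0$ bounds $\psi$.

\emph{Step 2 (Iteration):}
If $e'<2\kappa$, then \eqref{eq:gain} gives $\norm z_{j-2}\lesssim r^{e'}$. Starting from $j=\ell$, we apply Step 1 exactly $J+1$ times, along the exponents
\[
0,\quad 1,\quad q-J+1,\quad q-J+2,\quad\dots,\quad q .
\]
All but the first are at least $1$, and all but the last are less than $2\kappa$. We end with \eqref{eq:gain} for $j-2=k$ and $e'=q$. Since $z-\psi r^{2\kappa}=w-W_\psi$, Lemma \ref{lem:ansatz}(b) completes the proof.
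\end{proof}

\subsection{The energy inequality and the exact solution}

Let $f,\psi$ be as in Theorem \ref{thm:scat}. Since $|f|\leq|x|/10$, the region $\M$ lies in $\{|x|<5/2\}$. Multiply $f$ and $\psi$ by a cutoff with values in $[0,1]$ that equals $1$ on $\BB_{5/2}$, is supported in $\BB_3$, and has gradient at most $2.1$. We may then regard them as functions on $\T^n$, with $|\nabla f|\leq3/4$.

Fix $k_0\leq k\leq s-J-3$. In this subsection we use the equivalent $H^k$ norm and the energy
\[
|u|_k^2=\sum_{|\mu|\leq k}\int m\,|\partial^\mu u|^2\,dx,\qquad E(r)^2=|\chi_r|_k^2+\sum_{|\mu|\leq k}\int|\nabla\partial^\mu\chi|^2\,dx .
\]
The coefficients of $L$ lie in $H^k$, so \eqref{eq:moser} gives $\norm{[L,\partial^\mu]\chi}_0\lesssim E$ for $|\mu|\leq k$. Integrating \eqref{eq:identity} for each $\partial^\mu\chi$ and using Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:energy}
\partial_rE\leq|L\chi|_k+CE,\qquad \partial_r|\chi|_k\leq E .
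\end{equation}
Write $[u]_e=\sup_{0<r\leq r_0}r^{-e}|u(r)|_k$. Let $\chi=L^{-1}F$ be the solution of $L\chi=F$ with zero Cauchy data at $r=0$. Two integrations of \eqref{eq:energy} give
\begin{equation}\label{eq:inverse}
[\chi_r]_{\beta'-1}\leq\frac{e^{Cr_0}}{\beta'-1}\,[F]_{\beta'-2},\qquad
[\chi]_{\beta'}\leq\frac{e^{Cr_0}}{\beta'(\beta'-1)}\,[F]_{\beta'-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:scat}]
\emph{Step 1 (Existence):}
Take $W_\psi$ from Lemma \ref{lem:ansatz} at regularity $k+2$, and put $\Phi=r^{-\alpha}W_\psi$. A positive function $\phi=\Phi+\chi$ solves \eqref{eq:main} if
\[
\chi=L^{-1}\cF(\chi),\qquad \cF(\chi)=m^{-1}(\Phi+\chi)^p-L\Phi .
\]
We solve this in the complete metric space
\[
\mathcal B=\{\chi\in C([0,r_0];H^k):[\chi]_{\beta'}\leq r_0^{1-q}\}.
\]
For $\chi\in\mathcal B$ we have $|r^\alpha\chi|_k\leq r$. Hence, for small $r_0$ and $\chi,\tilde\chi\in\mathcal B$, formula \eqref{eq:Q} gives
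\[
\cF(\chi)-\cF(\tilde\chi)=r^{-2}(\gamma+Q)(\chi-\tilde\chi),\qquad |Q|_k\leq Cr,
\]
with $C$ independent of $r_0$. By \eqref{eq:inverse}, the Lipschitz constant of $L^{-1}\cF$ on $\mathcal B$ is at most
\[
e^{Cr_0}\,\frac{\gamma+Cr_0}{\beta'(\beta'-1)} .
\]
By \eqref{eq:ratio}, this is at most some fixed $\theta<1$ for all small $r_0$. Also $\cF(0)=-r^{-\alpha-2}\cP(W_\psi)$, so
\[
[L^{-1}\cF(0)]_{\beta'}\leq C\leq(1-\theta)r_0^{1-q}
\]
for small $r_0$. Thus $L^{-1}\cF$ is a contraction of $\mathcal B$. If $\chi$ is its fixed point, then $z=r^\alpha\chi$ satisfies $\norm z_k+\norm{\vt z}_k\lesssim r^q$ by \eqref{eq:inverse}.

\emph{Step 2 (The interval does not depend on $s$):}
Let $r_1<1$ and $\phi$ be the length of the interval and the solution given by Step 1 for $k=k_0$. For $k=s-J-3$, Step 1 gives a solution on some interval $(0,r_2]$ with $r_2\leq r_1$. The two solutions agree there, because both corrections lie in the space $\mathcal B$ defined by $k_0$ and $r_2$.

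On $[r_2,r_1]$ the function $\phi$ is bounded above and away from zero, so $|m^{-1}\phi^p|_k\lesssim1+|\phi|_k$ by \eqref{eq:moser}. Applying \eqref{eq:energy} to $\phi$ and using Gr\"onwall's inequality, we see that the higher regularity persists up to $r_1$. Lemma \ref{lem:ansatz}(b) now gives $z\in X^{s-J-3}_q$, and Sobolev embedding gives $\phi\in C^N$. This proves (a).

\emph{Step 3 (Uniqueness):}
Let $K$ be the part of the solid past light cone of a point of $\M$ that lies in $\{r\geq0\}$. Then $K\cap\{r>0\}\subset\M$, and the sections $K_r$ shrink as $r$ increases. Cover the compact set $K_0$ by finitely many balls $D$ such that $(0,r_0]\times D\subset\M$ for some small $r_0$.

On each of these cylinders, Proposition \ref{prop:expand} with $k=k_0$ gives $r^\alpha\tilde\phi-W_{\tilde\psi}\in X_q^{k_0}$ for some $\tilde\psi$. The coefficients of an expansion \eqref{eq:expansion} are unique, so $\tilde\psi=\psi$. Therefore $\chi=\tilde\phi-\phi$ satisfies, on $K$,
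\[
|\chi|+r|\chi_r|+|\nabla\chi|\lesssim r^{\beta'},\qquad |L\chi|\leq(\gamma+Cr)r^{-2}|\chi| .
\]
Integrate \eqref{eq:identity} over $K$. The flux through the light cone has the favourable sign, and the energy tends to zero as $r\to0$. As in \eqref{eq:energy}, but with no commutator, the function $y(r)=\norm{m^{1/2}\chi}_{L^2(K_r)}$ satisfies
\[
y(r)\leq\int_0^r\!\!\int_0^\sigma(\gamma+C\rho)\rho^{-2}y(\rho)\,d\rho\,d\sigma .
\]
Hence the finite number $\sup_{r\leq r_0}r^{-\beta'}y(r)$ is at most $(\gamma+Cr_0)/(\beta'(\beta'-1))$ times itself. By \eqref{eq:ratio}, it vanishes for small $r_0$. Gr\"onwall's inequality then gives $\chi=0$ on all of $K$.
\end{proof}

\section{Stability: Proof of Theorem \ref{thm:stab}}\label{sec:stab}

We first solve \eqref{eq:system} on $\T^d$, for $d\in\{n,n+1\}$, and read off the scattering data. The case $d=n$ will give the solution, and the case $d=n+1$ the Lipschitz bound.

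\subsection{The energy estimate}

\begin{prop}\label{prop:energy}
There is $\epsilon_0=\epsilon_0(n,p)>0$ such that, if $\norm g_{\cH^{k_0}(\T^d)}\leq\epsilon_0$, then \eqref{eq:system} has a solution on $(0,1]\times\T^d$ with $|v|\leq\frac12$ and $\frac12\leq a\leq2$. For every $k\geq k_0$ such that $g\in\cH^k$,
\begin{equation}\label{eq:bound}
\sup_{0<\tau\leq1}\norm{U(\tau)}_k\leq C_k\norm g_{\cH^k}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\eta>0$ so small that $|(U,Y)|\leq\eta$ implies $|v|\leq\frac12$ and $\Lambda,\Omega^2,a\in[\frac12,2]$. Consider an $H^k$ solution on an interval $[\tau_0,1]$ on which
\begin{equation}\label{eq:boot}
\norm{(U,Y)}_{W^{1,\infty}}\leq\eta .
\end{equation}
Write \eqref{eq:sym} as
\begin{equation}\label{eq:matrix}
\partial_\tau U+\mathbf A^i\partial_iU=\frac{2\kappa}\tau\,\Pi U+G,\qquad \Pi(\omega,v)=(\omega,0).
\end{equation}
The singular term commutes with spatial derivatives. So for $|\mu|\leq k$, the function $U_\mu=\partial^\mu U$ solves \eqref{eq:matrix} with $G$ replaced by $F_\mu=\partial^\mu G-[\partial^\mu,\mathbf A^i]\partial_iU$. By \eqref{eq:moser} and \eqref{eq:boot},
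\[
\norm{F_\mu}_0\leq C_k(\norm U_k+\norm Y_k).
\]
The energy $\mathcal E=\sum_{|\mu|\leq k}\int U_\mu\cdot SU_\mu\,dx$ is comparable to $\norm U_k^2$, and
\[
\partial_\tau\mathcal E=\sum_{|\mu|\leq k}\int\Big\{U_\mu\cdot\Big(\frac{4\kappa}\tau S_0\Pi+\partial_\tau S+\partial_i(S\mathbf A^i)\Big)U_\mu+2U_\mu\cdot SF_\mu\Big\}\,dx .
\]
The matrix $\partial_i(S\mathbf A^i)$ is bounded. By \eqref{eq:sym} and \eqref{eq:boot},
\begin{equation}\label{eq:pointwise}
\partial_\tau v=O(1),\qquad \partial_\tau\omega=\frac{2\kappa}\tau\,\omega+O(1).
\end{equation}
In \eqref{eq:S} only $S_0$ depends on $\omega$, and $\partial_\omega S_0=-4S_0/\Omega^2$. Therefore
\[
\frac{4\kappa}\tau S_0\Pi+\partial_\tau S=\frac{4\kappa}\tau\Big(1-\frac{2\omega}{\Omega^2}\Big)S_0\Pi+O(1)=\frac{4\kappa\Lambda}{\tau\Omega^2}\,S_0\Pi+O(1).
\]
The singular part is nonnegative. Dropping it gives
\[
-\partial_\tau\mathcal E\leq C_k\big(\mathcal E+\norm Y_k^2\big).
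\]
Since $\norm{U(1)}_k+\norm Y_k\leq C_k\norm g_{\cH^k}$, Gr\"onwall's inequality yields \eqref{eq:bound} on $[\tau_0,1]$, with a constant independent of $\tau_0$.

For $k=k_0$ and small $\epsilon_0$, this improves \eqref{eq:boot} by Sobolev embedding. By continuity and the local theory, the solution exists on $(0,1]$ and satisfies \eqref{eq:boot} throughout. The same estimate then propagates every higher norm.
\end{proof}

\subsection{Recovery of the scattering data}

\begin{prop}\label{prop:data}
Let $s\geq s_*$, $\norm g_{\cH^{k_0}(\T^d)}\leq\epsilon_0$ and $\norm g_{\cH^s(\T^d)}\leq M$, with $\epsilon_0=\epsilon_0(n,p)$ sufficiently small. Let $\phi$ and $f$ be given by Proposition \ref{prop:energy} and Lemma \ref{lem:reconstruct}. Then $|f|,|\nabla f|<1/10$, and there is $\psi$ such that
\[
\norm f_s+\norm{\nabla f}_s+\norm\psi_{s-3J-3}\leq C(n,p,s,M),\qquad r^\alpha\phi-W_\psi\in X_q^{s-3J-3}\quad\text{for }r\leq\tfrac12 .
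\]
\end{prop}

\begin{proof}
\emph{Step 1 (The surface):}
Since $f=\int_0^1(1-a)\,d\tau$, estimate \eqref{eq:bound} gives $\norm f_k\lesssim\norm g_{\cH^k}$ for $k_0\leq k\leq s$. In particular $|f|,|\nabla f|<1/10$. As $\tau\to0$, we have $T\to f$ in $H^s$, while $v=\nabla T$ stays bounded in $H^s$. This bounds $\nabla f$ in $H^s$.

\emph{Step 2 (Regularity of $w=r^\alpha\phi$):}
Equation \eqref{eq:matrix} says that
\[
\tau\partial_\tau U=2\kappa\Pi U+\tau(G-\mathbf A^i\partial_iU).
\]
Starting from \eqref{eq:bound} and applying $\tau\partial_\tau$ repeatedly, we get $U\in\hat X_0^s$ by \eqref{eq:algebra}. Hence $a$, $\bar a$ and $w=\phi_0\bar a^\alpha$ belong to $\hat X_0^s$. Lemma \ref{lem:compare} gives $w\in X_0^{s-1}$ for $r\leq\frac12$.

\emph{Step 3 (The leading term):}
By \eqref{eq:pointwise}, $v=\nabla f+O(\tau)$ and $\partial_\tau(\tau^{-2\kappa}\omega)=O(\tau^{-2\kappa})$. Since $2\kappa>1$, integration from $\tau=1$ gives $\omega=O(\tau)$. By \eqref{eq:a} and \eqref{eq:abar}, both $a$ and $\bar a$ equal $(m/\Lambda)^{1/2}+O(\tau)$. As $\Lambda^{\alpha/2}=\phi_0/c_p$, we obtain
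\[
w=\phi_0\bar a^\alpha=c_pm^{\alpha/2}+O(\tau)=w_0+O(r).
\]
All of these bounds depend only on $n,p,s,M$. Proposition \ref{prop:expand} with $k=s-3J-3$ now provides $\psi$ and the remainder bound near $r=0$. Away from $r=0$, the remainder bound follows from Step 2.
\end{proof}

\subsection{Localisation and Lipschitz dependence}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\emph{Step 1 (Existence and uniqueness):}
Extend $g$ from $\BB_6$ to $\T^n$ by a fixed linear operator that is bounded on every $H^k$, for example Stein's extension \cite[Chapter VI]{Stein} followed by a cutoff. For small $\epsilon$, Proposition \ref{prop:data} with $d=n$ gives $\phi$, $f\in H^{s+1}$, $\psi$ and the expansion. The regularity of $w_j$ and $w_{\log}$ follows from Lemma \ref{lem:ansatz}.

Since $|\nabla f|<1$, the region in the theorem contains the future light cone of each of its points up to $t=1$. So $\phi$ is the only $C^2$ solution there, by finite speed of propagation. The same argument in $\{f(x)<t\leq1,\ |x|<5+t\}$ shows that $f$ and $\psi$ do not depend on the extension when $|x|<4$.

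\emph{Step 2 (The Lipschitz bound):}
Let $\delta=\norm{g^{(1)}-g^{(2)}}_{\cH^s(\BB_6)}>0$. If $\delta>\epsilon$, then \eqref{eq:lip} follows from the bounds for each solution separately. Otherwise, use the extended data to define
\[
g(x,\lambda)=g^{(1)}(x)+\frac{\epsilon\sin\lambda}\delta\,\big(g^{(2)}(x)-g^{(1)}(x)\big),\qquad (x,\lambda)\in\T^{n+1}.
\]
Then $\norm g_{\cH^{k_0}(\T^{n+1})}\leq C(n)\epsilon\leq\epsilon_0$ for small $\epsilon$, and $\norm g_{\cH^s(\T^{n+1})}\leq C(n,s)(M+\epsilon)$. Proposition \ref{prop:data} with $d=n+1$ gives scattering data
\[
f\in H^s(\T^{n+1}),\qquad \psi\in H^{s-3J-3}(\T^{n+1}),
\]
with bounds independent of $\delta$.

The system \eqref{eq:system} contains no derivatives in $\lambda$. By uniqueness of its solutions and of the expansion \eqref{eq:expansion}, the pair $(f,\psi)$ restricts to $(f^{(1)},\psi^{(1)})$ at $\lambda=0$, and to $(f^{(2)},\psi^{(2)})$ at $\lambda_1=\arcsin(\delta/\epsilon)\leq2\delta/\epsilon$. Finally, every $u\in H^j(\T^{n+1})$ with $j\geq2$ satisfies
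\[
\norm{u(\cdot,\lambda_1)-u(\cdot,0)}_{H^{j-2}(\T^n)}\leq\lambda_1\sup_\lambda\norm{\partial_\lambda u(\cdot,\lambda)}_{H^{j-2}(\T^n)}\lesssim\lambda_1\norm u_{H^j(\T^{n+1})}.
\]
Taking $u=f$ and $u=\psi$ proves \eqref{eq:lip}.
\end{proof}

\end{document}
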